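\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\TR}{\mathit{TR}}
\newcommand{\AW}{\mathit{AW}}
\newcommand{\Hopf}{\mathcal E_{n-1}\mathit{HopfAlg}}
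\newcommand{\SAlg}{\mathcal S_n\mathit{Alg}}
\newcommand{\EAlg}{\mathcal E_n\mathit{Alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Perm}{Perm}

\title{Bar-Cobar Duality for $E_n$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fresse's conjecture that the cobar construction recovers an $E_n$ algebra from its bar construction, for all $n\le\infty$. The case $n=2$ is due to Young. We then show that $B$ and $\Omega$ are equivalences between the homotopy theories of $E_n$ algebras and of conilpotent $E_{n-1}$ Hopf algebras. Both results hold over any commutative ring, without connectivity, finiteness or flatness hypotheses. For $n\ge3$, in contrast to $n=2$, the strict left adjoint of $B$ has to be derived.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

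This paper shows that an $E_n$ algebra and its bar construction carry the same homotopical information, and that up to equivalence every conilpotent $E_{n-1}$ Hopf algebra is such a bar construction. Write $\cS_n$ for the $E_n$ stage of the sequence operad of McClure--Smith \cite{MS}, $\cE_n$ for the corresponding stage of the Barratt--Eccles operad, and $\TR\colon\cE_n\to\cS_n$ for the table reduction equivalence of Berger--Fresse \cite{BF}. For an associative algebra $A$, the counit $\Omega BA\to A$ is a homology isomorphism \cite{HMS}. Higher commutativity on $A$ gives a multiplication on $BA$. This was shown by Gerstenhaber--Voronov \cite{GV} for $\cS_2$ algebras, and Fresse \cite{Fnote,Fhopf} extended it to a functor $B\colon\SAlg\to\Hopf$. Conversely, Kadeishvili \cite{Kad} constructed braces on the cobar construction of a Hopf algebra. Young \cite{Young} reports an unpublished extension by Fresse to a functor $\Omega\colon\Hopf\to\EAlg$, and records the following.

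\begin{conj*}[Fresse]
For an $\cS_n$ algebra $A$, the $\cE_n$ algebras $\Omega BA$ and $A$ are equivalent.
\end{conj*}

Young proved the case $n=2$ and left $n\ge3$ open, and we know of no later progress. Our first result, proved as Theorem \ref{main}, covers all $n$. The ground ring is an arbitrary commutative ring.

\begin{thmA}
Let $2\le n\le\infty$. For every $\cS_n$ algebra $A$ there are natural weak equivalences of $\cE_n$ algebras
\[\Omega BA\longleftarrow QA\longrightarrow A,\]
where $QA$ is the operadic cobar-bar resolution of $A$.
\end{thmA}

We have not seen Fresse's unpublished formulas for $\Omega$, so we construct the action of $\cE_n$ here. Like his, it reduces to Kadeishvili's for $n=2$. The theorem is not tied to our formulas: we prove it for every action that respects the complete graph filtration, in the sense of Definition \ref{respects}.

Theorem A says nothing about Hopf algebras that are not bar constructions. To treat those, call a map of Hopf algebras a \emph{cobar equivalence} if $\Omega$ takes it to a weak equivalence. The following is Theorem \ref{duality}.

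\begin{thmB}
Let $2\le n\le\infty$. With cobar equivalences as the weak equivalences of Hopf algebras, each of the functors
\[\SAlg\xrightarrow{\ B\ }\Hopf\xrightarrow{\ \Omega\ }\EAlg\]
has an inverse up to zig-zags of natural weak equivalences. In particular, both induce equivalences of homotopy categories and of $\infty$-categories.
\end{thmB}

A statement like Theorem B is suggested by the additivity theorem \cite[Theorem 5.1.2.2]{HA} together with Lef\`evre-Hasegawa's homotopy theory of coalgebras over a field \cite{LH}, and there are related results in other settings. Ginot--Yalin \cite{GY} embed homotopy bialgebras satisfying nilpotence conditions into $E_2$ algebras. Safronov \cite{Saf} proves additivity for shifted Poisson algebras. Wang \cite[Proposition 4.3]{Wang} gives an $\infty$-categorical equivalence between connected $E_n$ algebras and simply connected bialgebras. These results do not treat strict $\cE_{n-1}$ Hopf algebras for general $n$ or the chain-level operations in the conjecture, and we do not use them.

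Young's proof shows that the strict left adjoint $\widetilde\Omega$ of $B$ is equivalent to $\Omega$ when $n=2$ \cite[Theorem 3.3]{Young}. This is false for every $n\ge3$ (Example \ref{counter}), so another method is needed. We filter the universal example $\Omega B\cS_n$ by Berger's complete graph operad \cite{Berger}, show that the cells are acyclic and compatible with the operations, and construct $QA\to\Omega BA$ by acyclic carriers. Filtering bar complexes by complete graphs is an idea of Fresse \cite{Fiter}.

Sections \ref{bar} and \ref{cobar} construct the operations on $BA$ and $\Omega C$, and Section \ref{conjecture} proves Theorem A. Section \ref{adjoint} computes $\widetilde\Omega$ on free Hopf algebras and gives the counterexample. Section \ref{equivalence} proves Theorem B.

\setcounter{section}{-1}
\section{Conventions and Definitions}\label{conv}

Fix a commutative ring $R$ and $2\le n\le\infty$, with $\infty-1=\infty$. Chain complexes of $R$-modules are unbounded, differentials have degree $-1$, and signs follow the Koszul rule. A \emph{weak equivalence} is a homology isomorphism. Algebras are augmented, with augmentation ideal $\ol A$. Coalgebras, other than chains on simplicial sets, are coaugmented and conilpotent. We write $\ol\Delta^{(k)}\colon\ol C\to\ol C^{\otimes k}$ for the iterated reduced diagonal. A \emph{term} of an expression is a basis element appearing in the sum that defines it.

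We write $N$ for normalized chains. On simplicial chain complexes we use the direct sum total complex, so $N$ takes levelwise weak equivalences to weak equivalences. The shuffle map $\nabla$ is associative and symmetric, the Alexander--Whitney map satisfies $\AW\circ\nabla=1$, and $\nabla$ is a map of coalgebras for the diagonals defined by $\AW$ \cite[\S17]{EM}.

The constructions $BA=T(\Sigma\ol A)$ and $\Omega C=T(\Sigma^{-1}\ol C)$ carry the signs of \cite{Young}. In particular, $d[c]=-[dc]+(-1)^{|\ol c^{(1)}|}[\ol c^{(1)}|\ol c^{(2)}]$. We use the following observation twice.
\begin{itemize}
\item[($*$)] Suppose that a complex is a sum $Z'\oplus Z''$ of graded modules, that $Z''$ is a subcomplex, and that the component $Z'\to Z''$ of the differential is bijective. Then the complex is acyclic.
\end{itemize}

\begin{lem}\label{eta}
For every associative algebra $A$, the chain map $\eta\colon A\to\Omega BA$ given on $\ol A$ by $\eta(a)=[[a]]$ is a weak equivalence. Hence so is its left inverse, the counit $\varepsilon\colon\Omega BA\to A$.
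\end{lem}
\begin{proof}
The cokernel of $\eta$ is spanned by words $a_1\otimes\cdots\otimes a_p$ with $p\ge2$, in which each of the $p-1$ gaps is marked as a bar gap or a cobar gap. Filter by $p$. On the associated graded, the differential either acts on one $a_i$ or turns a bar gap into a cobar gap. Apply ($*$), taking for $Z'$ and $Z''$ the words whose first gap is a bar gap and a cobar gap, respectively.
\end{proof}

Operads are indexed by finite sets, and $\mathcal P^+$ is the part of $\mathcal P$ in positive arity. An augmented $\mathcal P$ algebra $A$ is the same as a $\mathcal P^+$ algebra $\ol A$. For a set $X$, let $EX$ be the simplicial set of finite nonempty sequences in $X$. The Barratt--Eccles operad is $\cE(I)=NE\Ord(I)$, where $\Ord$ is the operad of linear orders. Inserting the unit in the inputs outside $J\subset I$ gives the restriction $w\mapsto w|_J$. The Alexander--Whitney diagonal makes $\cE$ and its suboperads $\cE_m$ into Hopf operads. An \emph{$\cE_{n-1}$ Hopf algebra} is an $\cE_{n-1}$ algebra and a coalgebra whose diagonal and counit are maps of $\cE_{n-1}$ algebras, and whose coaugmentation is the unit.

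The complex $\cS(I)$ has as basis the sequences $u$ in $I$ that contain every element and have no two equal adjacent entries. The degree of $u$ is its length minus $|I|$. Other sequences represent zero. The terms of $du$ are obtained by deleting one entry. The terms of $u\circ_av$ are obtained by cutting $v$ into consecutive pieces that overlap in one entry, and substituting these for the occurrences of $a$. We use the signs of \cite[\S1.2]{BF}. We also use the natural coaction of $\cS$ on simplicial chains by interval cuts \cite[\S2.2]{BF}, and the fact that the operad map $\TR$ restricts to weak equivalences $\cE_n\to\cS_n$ \cite[\S1.6]{BF}.

We now describe the complete graph operad. An \emph{alternating word} in two letters is a word $abab\cdots$ of length at least two. For two such words we write $\alpha\le\beta$ if $\alpha$ is a subsequence of $\beta$, that is, if $\alpha=\beta$ or $\alpha$ is shorter.

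\begin{defn}
A \emph{pattern} $\kappa$ on $I$ is a linear order on $I$ together with, for each pair $a<b$, an alternating word $\kappa_{ab}=\kappa_{ba}$ in $a$ and $b$ that begins with $a$. Patterns are partially ordered by comparing the words pair by pair. The pattern $\kappa+1$ is obtained by lengthening each word by one letter.
\end{defn}

Patterns form an operad $\cK$ of posets. In $\kappa\circ_a\lambda$, a pair of inputs of $\lambda$ keeps its word from $\lambda$, and any other pair takes its word from $\kappa$, with an input of $\lambda$ standing for $a$. Let $\cK_n$ be the suboperad in which all words have length at most $n+1$.

The pattern $\kappa(u)$ of a sequence is ordered by first occurrence. Its word $\kappa(u)_{ab}$ is obtained by deleting all entries other than $a,b$ and collapsing repetitions. The pattern $\kappa(w)$ of a simplex $w=(w_0,\dots,w_d)$ has order $w_0$. To get $\kappa(w)_{ab}$, list which of $a,b$ comes first in $w_0,\dots,w_d$, collapse repetitions, and append one more letter. Thus its length is two more than the number of times $a$ and $b$ change order. The operads $\cS_n$ and $\cE_n$ are spanned by the basis elements with pattern in $\cK_n$.

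Whenever the basis elements of a complex $X$ have patterns, $X_\kappa$ denotes the span of those with pattern $\le\kappa$. The next lemma is well known \cite{Berger,BF,MS}. We recall the proof, since the indexing of the cells varies in the literature.

\begin{lem}\label{cells}
The $\cE_\kappa$ and $\cS_\kappa$ are subcomplexes. We have $\cE_\kappa\circ_a\cE_\lambda\subset\cE_{\kappa\circ_a\lambda}$, $\cS_\kappa\circ_a\cS_\lambda\subset\cS_{\kappa\circ_a\lambda}$ and $\TR(\cE_\kappa)\subset\cS_\kappa$. The augmentations $\cE_\kappa\to R$ and $\cS_\kappa\to R$ are weak equivalences.
\end{lem}
\begin{proof}
The claims about differentials and composites follow by restricting to two letters. A term of $\TR(w)$ is a concatenation of rows. Row $t$ is an initial segment of $w_t$, after removal of the letters that have occurred in an earlier row in a position other than the last. As long as neither $a$ nor $b$ has been removed, a row $t$ that meets $\{a,b\}$ meets it first in the letter that comes first in $w_t$. If it meets both, that letter is removed. After a removal, only the other letter occurs. Hence the word of the term on $a,b$ is $\le\kappa(w)_{ab}$.

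Prefixing the order of $\kappa$ to a simplex preserves $\cE_\kappa$ and contracts it. Let $a$ be the first element of this order. Prefixing $a$ to a sequence defines $h\colon\cS_\kappa\to\cS_\kappa$ with $dh+hd=1-\iota\rho$. Here $\rho$ deletes $a$ from a sequence in which it occurs once and kills all other sequences, and $\iota$ prefixes $a$ to a sequence in $I\setminus a$. So $\cS_\kappa$ deformation retracts onto the cell for $\kappa$ restricted to $I\setminus a$, and we induct on $|I|$.
\end{proof}

Finally, we express natural formulas by right modules \cite[Chapters 5 and 6]{Fbook}. Right $\cS_n^+$ modules form a symmetric monoidal category. For an $\cS_n$ algebra $A$, the functor $M\mapsto M[A]=M\circ_{\cS_n^+}\ol A$ is symmetric monoidal and preserves colimits. The operad $\cS_n$ is itself an $\cS_n$ algebra in right modules, with $\cS_n[A]=A$. So we can form $B\cS_n$ and $\Omega B\cS_n$, and evaluating them at $A$ gives $BA$ and $\Omega BA$.

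\section{The Bar Construction of $\cS_n$ Algebras}\label{bar}

In this section we describe the action of $\cE_{n-1}$ on $BA$ and determine its effect on patterns. Fresse stated the formula in characteristic two in \cite{Fnote}. We derive it, with signs, from a construction on sets. We read linear orders in the opposite direction to \cite{Fnote}, so that for $n=2$ we get the product used in \cite{GV,Young} rather than its opposite.

Let $\Perm$ be the operad in sets with $\Perm(I)=I$ for $I\ne\emptyset$, where $i\circ_ak$ is $k$ if $i=a$ and is $i$ otherwise. The sequences that omit some element form an ideal in $NE\Perm$. Let $\cJ$ be the quotient. The following description of $\cS$ is essentially that of Adamaszek--Jones \cite{AJ}. We prove it with a uniqueness argument in the style of Brumfiel--Morgan \cite{BM}.

\begin{lem}\label{join}
There is an isomorphism of operads $\phi\colon\cS^+\to\cJ\otimes\End_{R[1]}$ that takes each basis sequence to itself, up to sign.
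\end{lem}
\begin{proof}
We may take $R=\Z$. The two operads have the same basis, with the same degrees, and their differentials have the same terms. Their composites also have the same terms, because a shuffle contributes to $u\circ_av$ in $\cJ$ exactly when $v$ advances only while $u$ is at $a$.

Let $e$ generate $\End_{\Z[1]}(2)$, and put $m=(1,2)\otimes e$. Both $(1,2)\in\cJ(2)$ and $e$ are antiassociative, so $m$ is associative. This defines $\phi$ in degree zero. The transposition acts on $e$ by $-1$, so $d((1,2,1)\otimes e)=m-m^{\mathrm{op}}$. Every sequence of degree one is a composite of $(1,2,1)$ with operations of degree zero. Hence $\phi$ extends to degree one, commuting with $d$.

The \emph{head} of a sequence of positive degree is its initial segment up to and including the first entry that recurs later. Call the sequence \emph{$\sigma$-clean} if its head is an initial segment of the linear order $\sigma$. No nonzero cycle is a combination of $\sigma$-clean sequences. Indeed, consider the sequences in such a combination with the shortest head, say $(a_1,\dots,a_l)$. Deleting the $l$th entry takes them to distinct basis elements that do not begin with $a_1,\dots,a_l$. All other nonzero faces of sequences in the combination do begin with $a_1,\dots,a_l$.

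Let $|u|\ge2$, and suppose that $\phi$ is defined in lower degrees. Choose the sign of $\phi(u)$ so that the face deleting the last entry of the head cancels in the cycle $d\phi(u)-\phi(du)$. All remaining faces begin with the head of $u$, and at most one of them has a longer head. They are therefore clean for a common order, and the cycle is zero.

The sign of $\phi(u)$ is determined by $d\phi(u)$, so $\phi$ is equivariant. By induction on degree, $\phi(u\circ_av)-\phi(u)\circ_a\phi(v)$ is a cycle. In positive degree, its terms are clean for the composite of the orders of first occurrence in $u$ and $v$. So it vanishes.
\end{proof}

Put $I_*=I\sqcup\{*\}$. These sets form a right $\Perm$ module, by the same formula as before. They also form a left $\Ord$ module: an order on $J$ sends a family $(x_j)_{j\in J}$ to its last member different from $*$, or to $*$ if there is none. The two actions commute, so the complexes $NE(I_*)$ form an $\cE$--$NE\Perm$ bimodule.

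Let $X(I)\subset E(I_*)$ consist of the sequences with no subsequence $(a,*,a)$, $a\in I$. Let $Y(I)\subset X(I)$ consist of those in which, for some $a\in I$, there is no subsequence $(*,a,*)$. Under either action, a subsequence of one of these two forms in the output comes from one of the same form in the input that supplies the letter. So both actions preserve $X$, an input in $Y$ gives an output in $Y$, and composing with a sequence that omits an element gives an output in $Y$. Hence $NX/NY$ is an $\cE$--$\cJ$ bimodule. Its basis consists of the sequences
\begin{equation}\label{words}
(*,u_1,*,u_2,*,\dots,*,u_p,*),\qquad p\ge0,
\end{equation}
where the $u_l$ are basis elements of $\cS$ on the blocks of an ordered partition of $I$. Tensoring arity $I$ with $\Hom(R[1]^{\otimes I},R)$ is a symmetric monoidal functor from right $\cJ$ modules to right $\cS^+$ modules, by Lemma \ref{join}. It turns $NX/NY$ into an $\cE$--$\cS^+$ bimodule $\cB$.

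\begin{prop}\label{barhopf}
There is an isomorphism of right modules $B\cS\cong\cB$ that takes $[u_1|\cdots|u_p]$ to the sequence \eqref{words}, up to sign. It makes $B\cS$ an $\cE$ Hopf algebra in right $\cS^+$ modules.
\end{prop}
\begin{proof}
Define a diagonal on $NX/NY$ by
\[\Delta(x_0,\dots,x_m)=\sum_{x_t=*}(x_0,\dots,x_t)\otimes(x_t,\dots,x_m).\]
It is coassociative and counital. It is a chain map, since deleting either end of \eqref{words} gives zero. It consists of those terms of the Alexander--Whitney diagonal that cut at $*$. Under the left action, the output is at $*$ exactly when all the inputs are. Keeping only these cuts in the identity that says $\nabla$ is a map of coalgebras, we find that $\Delta$ is a map of $\cE$ algebras. The same identity shows that $\Delta$ is a map of right modules, because in a nonzero term of $x\circ_av$ all steps of $v$ fall on the side of the cut that contains $a$.

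The formula $u\mapsto(-1)^{|u|}(*,u,*)$, where $|u|$ is the degree in $\cJ$, identifies $\Sigma^2\cJ$ with the right submodule spanned by the sequences with $p=1$. After twisting, this submodule is $\Sigma\cS^+$. So, ignoring differentials, $\cB$ is the tensor coalgebra on $\Sigma\cS^+$. Its differential is a coderivation, and is determined by its projection to words of length one. This projection is the internal differential on words of length one and is zero on words of length at least three. On words of length two it is a map of right modules taking the generator $(*,a,*,b,*)$ to $\pm(*,a,b,*)$. Rescaling words of length $p$ by $(-1)^p$ if necessary, we get the bar differential.
\end{proof}

Concretely, a term of $w((x_j)_{j\in J})$ arises as follows. Let $w$ and the sequences $x_j$ advance one step at a time, in any interleaving. At each moment, record the last of the current entries of the $x_j$ that differs from $*$, using the current order on $J$. If there is none, record $*$.

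Define the pattern of $[u_1|\cdots|u_p]$ to be that of the concatenation $u_1\cdots u_p$. Then $B\cS_n$ is spanned by the basis elements with pattern in $\cK_n$.

\begin{lem}\label{barpattern}
Let $w$ be a simplex of $\cE(J)$, let $x_j\in B\cS(I_j)$ be basis elements, and let $y$ be a term of $w((x_j)_{j\in J})$.
\begin{enumerate}
\item If $a,b\in I_j$, then $\kappa(y)_{ab}\le\kappa(x_j)_{ab}$.
\item If $a\in I_i$ and $b\in I_j$ with $i\ne j$, then $\kappa(y)_{ab}\le(\kappa(w)+1)_{ij}$, where $i,j$ are read as $a,b$.
\end{enumerate}
\end{lem}
\begin{proof}
The entries of $y$ in $I_j$ form a subsequence of $x_j$, up to repetitions. This gives (1).

For (2), suppose by symmetry that $\kappa(y)_{ab}$ begins with $a$, and let $\ell$ be its length. We may assume $\ell\ge3$. Choose moments $t_1<\dots<t_\ell$ at which $y$ spells this word. Between two moments at which $y$ is at $a$, the sequence $x_i$ is never at $*$. So if $y$ is at $b$ at such an intermediate moment, then $i$ precedes $j$ in the current order. The same holds with the roles exchanged. Thus at the moments $t_2,\dots,t_{\ell-1}$, the first of $i,j$ is alternately $i,j,i,\dots$. This word of length $\ell-2$ is a subsequence of $\kappa(w)_{ij}$ with its last letter removed. Lengthening both words by two letters gives (2).
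\end{proof}

By the lemma, $\cE_{n-1}$ preserves $B\cS_n$. Evaluating at $A$ gives the following.

\begin{thm}[Fresse]
The bar construction is a functor $B\colon\SAlg\to\Hopf$.
\end{thm}

\begin{ex}
For the vertex $w=(12)$, the only term of $w([a],[b_1|\cdots|b_q])$ with a single block is the brace $(a,b_1,a,\dots,b_q,a)$. There are no such terms when the first word has length at least two. The signs are forced by the twisting morphism equation, since braces have nonzero boundary. So for $n=2$ we recover the Gerstenhaber--Voronov product.
\end{ex}

\section{The Cobar Construction of $\cE_{n-1}$ Hopf Algebras}\label{cobar}

Let $C$ be an $\cE_{n-1}$ Hopf algebra. We will view $\Omega C$ as the totalization of a cosimplicial complex and let $\cE_n$ act through the diagonal of $\cE$. One degree of commutativity is gained because elements with disjoint supports commute strictly. Batanin--Davydov \cite{BD} use the same mechanism for cosimplicial monoids.

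The complexes $C^{\otimes k}$ form a cosimplicial complex. A map $f\colon[p]\to[k]$ spreads the $t$th factor over the positions in the interval $(f(t-1),f(t)]$ by an iterated diagonal, which is the counit if the interval is empty. It puts units in the remaining positions. Consider the cosimplicial linear maps $x\colon N\Delta^\bullet\to C^{\otimes\bullet}$ that vanish on simplices of sufficiently large dimension. Such a map is determined by its values $x^p\in\ol C^{\otimes p}$ on the top simplices, through $x(f)=f_*x^p$, and these values are arbitrary. These maps form an algebra under the cup product, and we identify $\Omega C$ with this algebra in the usual way. The generator $[c]$ corresponds to $x^1=(-1)^{|c|}c$.

For $T\subset\{1,\dots,k\}$, let $C^T\subset C^{\otimes k}$ be the summand with units in all positions outside $T$. For a simplex $f\colon[p]\to[k]$, put $T(f)=(f(0),f(p)]$. Then $x(f)\in C^{T(f)}$.

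Call a simplex $w$ of $\cE(J)$ \emph{admissible} for subsets $(T_j)_{j\in J}$ if $i$ and $j$ change order at most $n-2$ times in $w$ whenever $T_i$ meets $T_j$. In that case, for $y_j=y_{j,1}\otimes\cdots\otimes y_{j,k}\in C^{T_j}$, define
\begin{equation}\label{partial}
w\langle(y_j)_{j\in J}\rangle=\sum\pm\bigotimes_{t=1}^k\bigl(w^{(t)}|_{J_t}\bigr)\bigl((y_{j,t})_{j\in J_t}\bigr),\qquad J_t=\{j\mid t\in T_j\}.
\end{equation}
Here $\sum w^{(1)}\otimes\cdots\otimes w^{(k)}$ is the iterated diagonal of $w$. Admissibility ensures that $w^{(t)}|_{J_t}$ lies in $\cE_{n-1}$.

\begin{lem}\label{partialprops}
The admissible simplices span a subcomplex, and the operations \eqref{partial} have the following properties.
\begin{enumerate}
\item They are equivariant chain maps with values in $C^{\bigcup T_j}$. They are unchanged when the $T_j$ are enlarged, provided that $w$ stays admissible.
\item Suppose that $v$ is admissible for a family of subsets of $T_j$. Then the terms of $w\circ_jv$ are admissible for the combined family, and $(w\circ_jv)\langle\cdots\rangle=\pm w\langle\dots,v\langle\cdots\rangle,\dots\rangle$, with the Koszul sign.
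\item They commute with the cosimplicial operators.
\end{enumerate}
\end{lem}
\begin{proof}
Passing to a face does not increase the number of changes of order. Enlarging $T_j$ only inserts units into the operations in \eqref{partial}, and this is the same as restricting them. This gives (1).

In (2), the number of changes of a pair in a term of $w\circ_jv$ is that of the corresponding pair in $w$ or $v$. If the subsets attached to the pair meet, then so do those attached to the corresponding pair. So the terms are admissible. The diagonal of $\cE$ and restriction are compatible with composition, so the formula reduces in each position $t$ to the associativity of the action of $\cE_{n-1}$ on $C$.

An operator $g$ takes $C^T$ into $C^{gT}$, where $gT=\bigcup_{t\in T}(g(t-1),g(t)]$. Disjoint sets have disjoint images, so admissibility is preserved. Now (3) holds because the unit, counit and diagonal of $C$ are maps of $\cE_{n-1}$ algebras.
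\end{proof}

For $w\in\cE(J)$ with $J\neq\emptyset$, write $\Delta w=\sum w'\otimes w''$. For a simplex $f$ of $\Delta^k$, write $\TR(w'')(f)=\sum\pm\bigotimes_jf_j$ for the interval cut operation. Define
\begin{equation}\label{action}
w\bigl((x_j)_{j\in J}\bigr)(f)=\sum\pm\,w'\bigl\langle(x_j(f_j))_{j\in J}\bigr\rangle.
\end{equation}

\begin{thm}\label{cobarthm}
Formula \eqref{action} defines a functor $\Omega\colon\Hopf\to\EAlg$. The action extends the product of $\Omega C$.
\end{thm}
\begin{proof}
The key observation is the following.
\begin{itemize}
\item[($**$)] If $i$ precedes $j$ throughout $w''$, then every element of $T(f_i)$ is less than every element of $T(f_j)$.
\end{itemize}
Indeed, by Lemma \ref{cells}, every $i$ precedes every $j$ in each term of $\TR(w'')$. So the last vertex of $f_i$ is at most the first vertex of $f_j$.

Now let $w$ be a simplex of $\cE_n$. If $T(f_i)$ meets $T(f_j)$, then by ($**$) the pair $i,j$ changes order at least once in $w''$. It therefore changes order at most $n-2$ times in $w'$. So $w'$ is admissible for the sets $T(f_j)$, and \eqref{action} is defined.

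Consider the map
\[\theta\colon\cE_n(J)\otimes N\Delta^k\to\cE(J)\otimes(N\Delta^k)^{\otimes J},\qquad w\otimes f\mapsto\sum w'\otimes\TR(w'')(f).\]
The maps $\Delta$ and $\TR$ are maps of operads, and interval cuts form a natural coaction. Hence $\theta$ is an equivariant chain map, natural in $[k]$. Moreover, $\theta((w\circ_jv)\otimes f)$ is obtained by forming $\theta(w\otimes f)$, applying $\theta(v\otimes-)$ to $f_j$, and composing $w'\circ_jv'$. These are identities between linear combinations of basis tensors. All tensors that occur are admissible, by the previous paragraph and Lemma \ref{partialprops}(2), since a face $g$ of $f_j$ has $T(g)\subset T(f_j)$. We may therefore evaluate the identities on the $x_j$. By Lemma \ref{partialprops}, they say that \eqref{action} is a cosimplicial map and that the operations form an action of $\cE_n^+$ on $\ol{\Omega C}$.

Since $\dim f\le\sum_j\dim f_j$, the map \eqref{action} vanishes on simplices of large dimension. The vertex $(12)$ acts by the cup product.
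\end{proof}

\begin{ex}
Let $n=2$. Only the term with $w'=w_0$ contributes, because $\cE_1$ is concentrated in degree zero. The order $w_0$ matters only on pairs that are interlaced in the given term $u$ of $\TR(w)$. On those pairs it agrees with the order of first occurrence in $u$, by Lemma \ref{cells}. So the action factors through $\cS_2$. We find
\[[x]\{[y_1|\cdots|y_q]\}=\sum\pm[x^{(1)}y_1|\cdots|x^{(q)}y_q],\]
and the higher braces on $[x]$ vanish. These are Kadeishvili's formulas \cite{Kad}.
\end{ex}

\section{$\Omega BA$ as an $\cE_n$ Algebra}\label{conjecture}

Let $\cM_n=\ol{\Omega B\cS_n}$ and $\cM=\cM_\infty$. The construction of Section \ref{cobar} makes sense in right modules. It makes $\cM_n$ an $\cE_n^+$--$\cS_n^+$ bimodule, and $\cM_n[A]=\ol{\Omega BA}$ as $\cE_n^+$ algebras.

A basis element of $\cM(I)$ is a list $u_1,\dots,u_p$ of sequences on the blocks of an ordered partition of $I$, with each gap marked as a bar gap or a cobar gap. We give it the pattern of the concatenation $u_1\cdots u_p$. Then $\cM_n$ is spanned by the basis elements with pattern in $\cK_n$. The $\cM_\kappa$ are subcomplexes, and $\cM_\kappa\circ_a\cS_\lambda\subset\cM_{\kappa\circ_a\lambda}$. Changing the marking of a gap does not change the pattern, so the proof of Lemma \ref{eta} applies to each cell. It shows that $\varepsilon\colon\cM_\kappa\to\cS_\kappa$ is a weak equivalence. By Lemma \ref{cells},
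\begin{equation}\label{acyclic}
H_q(\cM_\kappa)=0\text{ for }q>0,\qquad\varepsilon\colon H_0(\cM_\kappa)\cong H_0(\cS_\kappa).
\end{equation}

\begin{defn}\label{respects}
An action of $\cE_n^+$ on $\cM_n$ by maps of right modules \emph{respects the complete graph filtration} if it extends the product of the cobar construction and, for all $\kappa$ and $\lambda_j$ in $\cK_n$, takes $\cE_\kappa\otimes\bigotimes_j\cM_{\lambda_j}$ into $\cM_{\kappa((\lambda_j)_j)}$.
\end{defn}

\begin{prop}\label{cobarpattern}
The action \eqref{action} respects the complete graph filtration.
\end{prop}
\begin{proof}
It suffices to treat $n=\infty$. Let $w$ be a simplex, and let $x_j\in\cM(I_j)$ be basis elements. A term of $w((x_j)_j)$ has the form $y=[y_1|\cdots|y_k]$, where $y_t$ is a term of $w^{(t)}((x_{j,t})_j)$ in $B\cS$. Here $w^{(1)},\dots,w^{(k)},w''$ are consecutive segments of $w$, and $x_{j,1}\otimes\cdots\otimes x_{j,k}$ is a term of $x_j(f_j)$. The $x_{j,t}$ are obtained by cutting the bar words of $x_j$ and inserting empty words. So their concatenation over $t$ has the same underlying sequence as $x_j$.

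First let $a,b\in I_j$. If they lie in the same $x_{j,t}$, then $\kappa(y)_{ab}\le\kappa(x_j)_{ab}$ by Lemma \ref{barpattern}(1). Otherwise they lie in different factors of $y$, in the same order as in $x_j$, and $\kappa(y)_{ab}=\kappa(x_j)_{ab}$.

Now let $a\in I_i$ and $b\in I_j$ with $i\ne j$. We must show that $\kappa(y)_{ab}\le\kappa(w)_{ij}$. Suppose that $i,j$ do not change order in $w''$, say with $i$ first. By ($**$), $a$ lies in an earlier factor of $y$ than $b$. So $\kappa(y)_{ab}=ab$, and $ij\le\kappa(w)_{ij}$ because $i$ precedes $j$ in some vertex of $w$.

Suppose instead that $i,j$ change order in $w''$. Then $\kappa(w)_{ij}$ has length at least three, which settles the case where $a$ and $b$ lie in different factors. If both lie in $y_t$, then
\[\kappa(y)_{ab}\le(\kappa(w^{(t)})+1)_{ij}\le\kappa(w)_{ij}.\]
The first inequality is Lemma \ref{barpattern}(2). The second holds because $i,j$ change order in $w$ after the end of $w^{(t)}$.
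\end{proof}

We recall the operadic cobar-bar resolution (see \cite{GJ} or \cite[\S\S6.5 and 11.3]{LV}). Let $\cT(I)$ be spanned by the rooted trees with leaves $I$ whose vertices have at least two inputs and are labelled by suspended basis simplices of $\cE_n$. The trivial tree is included. Let
\[\cQ=\cE_n^+\circ\cT\circ\cE_n^+\]
be the free bimodule on $\cT$. The differential of a tree is a signed sum of four kinds of terms: take a face of a label; contract an inner edge; desuspend the root into the left factor; or desuspend a vertex whose inputs are all leaves into the right factor. Killing the nontrivial trees gives a bimodule map $\cQ\to\cE_n^+$. For an $\cE_n$ algebra $A$, put $QA=R\oplus(\cQ\circ_{\cE_n^+}\ol A)$. There is a natural map of $\cE_n$ algebras $QA\to A$.

\begin{thm}\label{main}
Give $\cM_n$ any action of $\cE_n^+$ that respects the complete graph filtration, for example \eqref{action}. Then for all $\cS_n$ algebras $A$ there are natural weak equivalences of $\cE_n$ algebras
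\[\Omega BA\longleftarrow QA\longrightarrow A.\]
On homology, this zig-zag induces the same map as the counit $\varepsilon$.
\end{thm}
\begin{proof}
Give a basis element of $\cQ$ the pattern obtained by composing the patterns of all its labels in $\cK_n$. By Lemma \ref{cells}, the differential of $\cQ$ does not increase patterns. Regard $\cM_n$ as a right $\cE_n^+$ module through $\TR$. We construct a map of $\cE_n^+$ bimodules $\Phi\colon\cQ\to\cM_n$ such that $\Phi(t)\in\cM_{\kappa(t)}$ for every tree $t$. Both actions on $\cM_n$ are compatible with patterns. So on any sub-bimodule generated by trees for which this condition holds, $\Phi$ takes $\cQ_\kappa$ into $\cM_\kappa$.

We induct on the degree of $t$. The only tree of degree zero is the trivial tree, and we send it to the generator $[[a]]\in\cM_n(\{a\})$. Let $|t|\ge1$. Then $dt$ lies in the sub-bimodule generated by trees of smaller degree, so $\Phi(dt)$ is defined and is a cycle in $\cM_{\kappa(t)}$. If $|t|\ge2$, this cycle bounds in $\cM_{\kappa(t)}$ by \eqref{acyclic}. If $|t|=1$, then $t$ has a single vertex, labelled by a linear order $a_1<\dots<a_r$, and
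\[\Phi(dt)=\pm\bigl([[a_1]]\cdots[[a_r]]-[[a_1\cdots a_r]]\bigr).\]
This element is killed by $\varepsilon$, so again it bounds by \eqref{acyclic}. Choose $\Phi(t)\in\cM_{\kappa(t)}$ with boundary $\Phi(dt)$. The symmetric groups act freely on patterns, hence on trees. So we can make this choice for one tree in each orbit and extend equivariantly. This completes the construction of $\Phi$.

We obtain a natural map of $\cE_n^+$ algebras
\[\ol{QA}=\cQ\circ_{\cE_n^+}\ol A\longrightarrow\cM_n\circ_{\cS_n^+}\ol A=\ol{\Omega BA}.\]
The trivial tree gives a chain map $s\colon\ol A\to\ol{QA}$. As a graded module, its cokernel is
\[(\cT^{\ge2}\circ\ol A)\oplus(\cE_n^{\ge2}\circ\cT\circ\ol A),\]
where the superscripts indicate arity. The second summand is a subcomplex, and desuspending the root maps the first summand bijectively onto it. By ($*$), $s$ is a weak equivalence. The composite of $s$ with $QA\to A$ is the identity, and its composite with $QA\to\Omega BA$ is $\eta$. The theorem now follows from Lemma \ref{eta}.
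\end{proof}

\section{The $\cS_n$ Cobar Construction}\label{adjoint}

For a coalgebra $D$, let $FD$ be the free $\cE_{n-1}$ algebra on $\ol D$. The diagonal of $D$ extends uniquely to a map of $\cE_{n-1}$ algebras $FD\to FD\otimes FD$. In a term of $\ol\Delta^{(k)}w(d_1,\dots,d_r)$, each of the $k$ factors must receive an element of $\ol D$. So $FD$ is conilpotent, and $F$ is left adjoint to the forgetful functor from $\Hopf$ to coalgebras.

Let $GD$ be the free $\cS_n$ algebra on $\Sigma^{-1}\ol D$, with the cobar differential on generators. Maps $GD\to A$ correspond to twisting morphisms, hence to coalgebra maps $D\to BA$, hence to Hopf algebra maps $FD\to BA$.

For a Hopf algebra $C$ there are two coalgebra maps $FC\to BGC$: the multiplicative extension of $C\to BGC$, and the composite $FC\to C\to BGC$. Let $\widetilde\Omega C$ be the coequalizer of the corresponding maps $GFC\rightrightarrows GC$. Then $\widetilde\Omega$ is left adjoint to $B\colon\SAlg\to\Hopf$, and $\widetilde\Omega FD=GD$. The unit of this adjunction gives a natural map of associative algebras
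\[j\colon\Omega C\longrightarrow\Omega B\widetilde\Omega C\xrightarrow{\ \varepsilon\ }\widetilde\Omega C.\]

We will show that $j$ is a weak equivalence when $C$ is free. The first step is a chain-level version of the familiar fact that the bar construction of a free $E_n$ algebra is a free $E_{n-1}$ algebra (compare \cite{Fiter} and \cite[\S5.2.3]{HA}).

\begin{lem}\label{gamma}
The map $\gamma\colon\cE_{n-1}(I)\to B\cS_n(I)$ of degree $|I|$ given by $\gamma(w)=w(([a])_{a\in I})$ is a weak equivalence.
\end{lem}
\begin{proof}
Assume $I\ne\emptyset$. For a pattern $\kappa$, let $\cE^\kappa$ be spanned by the simplices with $\kappa(w)+1\le\kappa$. By Lemma \ref{barpattern}, $\gamma$ takes $\cE^\kappa$ into $(B\cS)_\kappa$. We first show that this restriction is a weak equivalence. If some word of $\kappa$ has length two, then $\cE^\kappa=0$. Otherwise $\kappa=\lambda+1$ for some $\lambda$, and $\cE^\kappa=\cE_\lambda$ has homology $R$, generated by any of its vertices.

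Call an ordered partition $(I_1,\dots,I_p)$ of $I$ \emph{allowed} if, whenever $\kappa_{ab}=ab$, the block of $a$ is not later than the block of $b$. As a graded module, $(B\cS)_\kappa$ is the sum of the tensor products $\bigotimes_l\Sigma\cS_{\kappa|I_l}$ over the allowed partitions. The augmentation of $\cS$ maps it to the complex $P_\kappa$ that has the allowed partitions as basis, in degree $p$, and whose differential is the alternating sum of the merges of adjacent blocks. Filtering by $p$ and using Lemma \ref{cells}, we see that $(B\cS)_\kappa\to P_\kappa$ is a weak equivalence.

The hyperplanes $t_a=t_b$ divide $\mathbb R^I$ into open cells indexed by ordered partitions. So $P_\kappa$ is the reduced cellular chain complex of the one-point compactification of the closed convex cone
\[\{t\in\mathbb R^I\mid t_a\le t_b\text{ whenever }\kappa_{ab}=ab\}.\]
This cone has nonempty interior, since all the inequalities are compatible with the linear order of $\kappa$. If there is at least one inequality, the cone is homeomorphic to a closed half-space, and $P_\kappa$ is acyclic. If there is none, the homology of $P_\kappa$ is $R$, in degree $|I|$, generated by a signed sum of all the top cells. For a vertex $w$, the cycle $\gamma(w)$ contains each word $[a_1|\cdots|a_{|I|}]$ with coefficient $\pm1$, so it maps to a generator. This proves the claim for each $\kappa$.

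For a finite downward closed set $S$ of patterns, consider the sums of these subcomplexes over $\kappa\in S$. On both sides, the sum is spanned by the basis elements whose pattern lies in $S$, where $w$ is given the pattern $\kappa(w)+1$. So unions and intersections of such sets correspond to sums and intersections of subcomplexes. If $\kappa$ is maximal in $S$, then $S$ is the union of $S\setminus\{\kappa\}$ and $\{\lambda\le\kappa\}$, and these meet in $\{\lambda<\kappa\}$. By Mayer--Vietoris and induction on $|S|$, $\gamma$ is a weak equivalence over $S$. Taking $S=\cK_n(I)$ proves the lemma for finite $n$, and the case $n=\infty$ follows by passing to the union.
\end{proof}

Over a general ring, the coradical filtration need not be compatible with the diagonal. We use the following observation in its place.

\begin{lem}\label{perturb}
Let $Z$ be a complex with differential $d=d_0+\delta$, and suppose that $d_0h+hd_0=1$. If $\delta h+h\delta$ is locally nilpotent, then $Z$ is acyclic.
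\end{lem}
\begin{proof}
The chain map $dh+hd=1+\delta h+h\delta$ is invertible and null-homotopic.
\end{proof}

\begin{prop}\label{free}
For every coalgebra $D$, the map $j\colon\Omega FD\to\widetilde\Omega FD=GD$ is a weak equivalence.
\end{prop}
\begin{proof}
As a graded module, the mapping cone of $j$ has the form
\[Z=\bigoplus_r\cZ(r)\otimes_{\Sigma_r}\ol D^{\otimes r},\]
with $\cZ(r)$ independent of $D$. Write its differential as $d_0+\delta$, where $\delta$ collects the terms in which the reduced diagonal of $D$ is applied at least once. Then $d_0$ is induced by the differential of $\ol D$ and a differential on $\cZ(r)$.

The complex $\cZ(r)$ is bounded below, and it is free over $R\Sigma_r$ because each basis element determines an order on the inputs. We claim that it is acyclic. Take $\ol D$ to be free on $r$ primitive cycles of degree one. Then $\cZ(r)$ is, up to a shift, the part of the cone that is linear in each of these cycles. The map $j$ is the composite $\Omega FD\to\Omega BGD\to GD$. On multilinear parts, $FD\to BGD$ is given by $\gamma$. So the first map is a weak equivalence on multilinear parts, by Lemma \ref{gamma} and the finite filtration by cobar length. The second is a weak equivalence by Lemma \ref{eta}. This proves the claim. Hence $\cZ(r)$ has an equivariant contraction. For any $D$, these contractions induce a map $h$ on $Z$ with $d_0h+hd_0=1$.

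For $y\in\ol D^{\otimes r}$, let $Z_s(y)$ be spanned by the elements
\[z\otimes(\ol\Delta^{(k_1)}\otimes\cdots\otimes\ol\Delta^{(k_r)})(y),\qquad k=k_1+\dots+k_r\ge s,\quad z\in\cZ(k).\]
Then $hZ_s(y)\subset Z_s(y)$, and $\delta Z_s(y)\subset Z_{s+1}(y)$ by coassociativity. By conilpotence, $Z_s(y)=0$ for large $s$. Since $z\otimes y\in Z_r(y)$ for all $z\in\cZ(r)$, Lemma \ref{perturb} applies.
\end{proof}

For $n=2$, Young shows that $j$ is a weak equivalence for all $C$. This does not extend to any larger $n$.

\begin{ex}\label{counter}
Let $n\ge3$ and $R\ne0$, and consider the simplex
\[w=(132,\ 123,\ 213,\ 231)\in\cE_2(3).\]
We claim that $\gamma(w)=0$. In a nondegenerate term, each step of $w$ must change the recorded letter. A step that transposes two adjacent letters can do so only if the sequences of both letters are away from $*$ and those of all later letters are at $*$. The first and third steps of $w$ thus force the sequence $(*,3,*)$ to be at $3$. It is then also at $3$ during the second step, when $3$ is last in the order. So the second step does not change the recorded letter, which proves the claim.

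Let $\ol D$ be free on primitive cycles $v_1,v_2,v_3$ of degree two. Put $C=FD$ and $\zeta=(dw)(v_1,v_2,v_3)$. The cycle $\zeta$ is a signed sum of four distinct basis elements. It is primitive, because $dw$ has degree two while $\cE_2(1)\otimes\cE_2(2)$ vanishes above degree one. So the quotient $C'$ of $C$ by the ideal generated by $\zeta$ is an $\cE_{n-1}$ Hopf algebra.

A map of Hopf algebras $C\to BA$ takes each $v_i$ to a word of length one, and therefore kills $\zeta$. Hence $\widetilde\Omega C\to\widetilde\Omega C'$ is an isomorphism. On the other hand, grade by the number of $v$'s. In weight three, $\Omega C\to\Omega C'$ is surjective with kernel $R\cdot[\zeta]\cong R$, so it is not a weak equivalence. By Proposition \ref{free}, $j\colon\Omega C'\to\widetilde\Omega C'$ is not a weak equivalence.
\end{ex}

\section{Hopf Algebras as Models for $E_n$ Algebras}\label{equivalence}

We now derive $\widetilde\Omega$ by means of a simplicial resolution. If $D_\bullet$ is a simplicial coalgebra, then $ND_\bullet$ is a coalgebra with diagonal $\AW\circ N\Delta$. It is conilpotent, since its iterated reduced diagonals factor through those of $D_\bullet$. If $D_\bullet$ is a simplicial $\cE_{n-1}$ Hopf algebra, then $ND_\bullet$ is an $\cE_{n-1}$ Hopf algebra, because $\nabla$ is a symmetric map of coalgebras.

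\begin{lem}\label{realize}
For a simplicial coalgebra $D_\bullet$, the Alexander--Whitney maps $N(\ol D_\bullet^{\otimes r})\to(N\ol D_\bullet)^{\otimes r}$ define a natural weak equivalence
\[\alpha\colon N\Omega D_\bullet\longrightarrow\Omega ND_\bullet.\]
In particular, $N$ takes levelwise cobar equivalences to cobar equivalences.
\end{lem}
\begin{proof}
The map $\alpha$ is a chain map because $\AW$ is natural and coassociative. Write the differential of its cone as $d_0+\delta$, where $\delta$ is the part that increases cobar length. By the Eilenberg--Zilber theorem, $d_0$ has a contraction $h$ that preserves cobar length and is given by linear combinations of tensor products of simplicial operators.

For $y\in\ol D_{p_1}\otimes\cdots\otimes\ol D_{p_r}$, let $Z_s(y)$ be spanned by the classes, in either summand of the cone, of the elements
\[(\theta_1\otimes\cdots\otimes\theta_k)(\ol\Delta^{(k_1)}\otimes\cdots\otimes\ol\Delta^{(k_r)})(y),\qquad k=k_1+\dots+k_r\ge s,\]
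where the $\theta_l$ are simplicial operators. Then $h$ preserves $Z_s(y)$. Simplicial operators are maps of coalgebras, so $\delta Z_s(y)\subset Z_{s+1}(y)$. By conilpotence, $Z_s(y)=0$ for large $s$, and Lemma \ref{perturb} applies.
\end{proof}

Call a functor between categories with weak equivalences a \emph{homotopy equivalence} if it preserves weak equivalences and has an inverse, up to zig-zags of natural weak equivalences, that also preserves them. Such a functor induces an equivalence of homotopy categories and of $\infty$-categorical localizations \cite{BK}.

\begin{thm}\label{duality}
Take the cobar equivalences as the weak equivalences in $\Hopf$. Then $B\colon\SAlg\to\Hopf$ and $\Omega\colon\Hopf\to\EAlg$ are homotopy equivalences.
\end{thm}
\begin{proof}
The functor $\Omega$ preserves weak equivalences by definition, and $B$ does by Lemma \ref{eta}. For a Hopf algebra $C$, let $C_\bullet=F^{\bullet+1}C\to C$ be the resolution given by the comonad $F$. Put
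\[A_\bullet=\widetilde\Omega C_\bullet,\qquad LC=NA_\bullet.\]
The shuffle map makes $LC$ an $\cS_n$ algebra. We show that $L$ is inverse to $B$.

As an augmented simplicial coalgebra, $C_\bullet\to C$ has an extra degeneracy. Together with Proposition \ref{free}, this gives natural weak equivalences of complexes
\begin{equation}\label{zig}
\Omega C\longleftarrow N\Omega C_\bullet\xrightarrow{\ Nj\ }LC.
\end{equation}
So $L$ preserves weak equivalences. For $C=BA$, there is a natural map of $\cS_n$ algebras $LBA\to\widetilde\Omega BA\to A$. Its composite with $Nj$ is $N\Omega C_\bullet\to\Omega BA\xrightarrow{\varepsilon}A$. Hence $LBA\to A$ is a weak equivalence.

For general $C$, consider the natural maps
\begin{equation}\label{zag}
C\longleftarrow NC_\bullet\longrightarrow NBA_\bullet\xleftarrow{\ \nabla\ }BNA_\bullet=BLC.
\end{equation}
The first two are maps of Hopf algebras. The first is a cobar equivalence by Lemma \ref{realize} and the left half of \eqref{zig}. The units $C_k\to BA_k$ are cobar equivalences by Proposition \ref{free} and Lemma \ref{eta}. So the second map is a cobar equivalence by Lemma \ref{realize}.

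The third map is the case $M=B\cS_n$ of the shuffle map $M[NA_\bullet]\to N(M[A_\bullet])$, which is natural and monoidal in the right module $M$. It is therefore a map of $\cE_{n-1}$ algebras, and it is a map of coalgebras because $\AW\circ\nabla=1$. On words of length one, $\nabla$ and $\alpha$ are the obvious identifications. Thus
\[\Omega\nabla\circ\eta=\alpha\circ N\eta\colon NA_\bullet\longrightarrow\Omega NBA_\bullet.\]
By Lemmas \ref{eta} and \ref{realize}, $\nabla$ is a cobar equivalence. So \eqref{zag} is a zig-zag of natural weak equivalences, and $B$ is a homotopy equivalence.

Next, the restriction functor $\TR^*\colon\SAlg\to\EAlg$ is a homotopy equivalence, by the following standard argument. The map $\cE_n(r)\to\cS_n(r)$ is a weak equivalence of bounded below complexes of free $R\Sigma_r$-modules, hence an equivariant homotopy equivalence. So the map of free algebras $\mathbb E_nV\to\mathbb S_nV$ is a weak equivalence for every complex $V$. For an $\cE_n$ algebra $A$, let $KA=NB_\bullet(\mathbb S_n,\mathbb E_n,\ol A)$ be the monadic bar construction. We get natural weak equivalences
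\[A\longleftarrow NB_\bullet(\mathbb E_n,\mathbb E_n,\ol A)\longrightarrow\TR^*KA.\]
In particular, $K$ preserves weak equivalences. For an $\cS_n$ algebra $A$, the natural map $K\TR^*A\to A$ is a weak equivalence by two-out-of-three.

Finally, Theorem \ref{main} gives $\Omega B\simeq\TR^*$. Therefore $\Omega BK\simeq\TR^*K\simeq1$, and
\[BK\Omega\simeq BK\Omega BL\simeq BK\TR^*L\simeq BL\simeq1.\]
So $\Omega$ is a homotopy equivalence, with inverse $BK$.
\end{proof}

The proof also gives $\Omega\simeq\TR^*L$, and the right side does not involve the operations on $\Omega C$. So any two natural $\cE_n$ structures on the cobar construction to which Theorem \ref{main} applies are naturally equivalent.

\begin{ex}
The cobar equivalences in Theorem \ref{duality} cannot be replaced by the homology isomorphisms. Let $A=R\times R$ with $R\ne0$, regarded as a commutative $\cS_n$ algebra augmented by a projection. Then $\ol A$ is spanned by an idempotent $e$. The differential takes the word $[e|\cdots|e]$ of length $k>0$ to $\pm$ the word of length $k-1$ if $k$ is even, and to zero if $k$ is odd. So $BA\to BR=R$ is a homology isomorphism, while $A\to R$ is not.
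\end{ex}

\end{document}
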